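\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathop{\mathbf{E}}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bG}{\boldsymbol{G}}
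\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bth}{\boldsymbol{\theta}}

\title{On the Statistical Query Complexity of\\ Arbitrary Norms and Convex Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every norm on $\R^d$, how accurately statistical queries can estimate the mean of a distribution on the unit ball. For the standard oracle $\VSTAT(n)$ with $n\ge d$, the optimal error is $\Lambda/\sqrt n$, where $\Lambda$ measures how well a polytope with few facets fits between a covariance ellipsoid and the unit ball. This holds for every query budget, up to a factor $O(\sqrt{\log d})$ in the error and $\poly(d)$ in the number of queries. We also show that every bounded stochastic convex program can be solved with estimation complexity $\widetilde O(d/\eps^2)$, which is optimal and improves on $O(d^2/\eps^2)$. Finally, if the feasible set is accessed through polynomially many calls to a separation oracle, then the known tolerance $\eps/d$ is optimal up to logarithms, even for linear objectives. These results address three questions of Feldman, Guzm\'an, and Vempala (SODA 2017).
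\end{abstract}

\section{Introduction}

A statistical query (SQ) algorithm never sees a sample from its input distribution $D$. It submits a bounded function and is told the expectation of that function under $D$, up to an adversarial error. The model is due to Kearns~\cite{Kea98}. It is a main source of evidence for the hardness of statistical problems, and it describes, up to polynomial factors, what can be learned under local privacy~\cite{KLNRS11} or from a few bits per sample~\cite{SVW16}.

Two oracles are in common use. The oracle $\STAT(\tau)$ errs by at most $\tau$. The oracle $\VSTAT(n)$ of~\cite{FGRVX13} errs as much as an average of $n$ coin flips does. The number $n$, or $1/\tau^2$, is called the \emph{estimation complexity}, and is the SQ counterpart of sample complexity. Feldman, Guzm\'an, and Vempala~\cite{FGV17} began its systematic study with the following problem.

\begin{problem}[Mean estimation]\label{prob:mean}
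Let $X=(\R^d,\|\cdot\|_X)$ be a normed space with unit ball $B_X$. Find $\err_X(q,n)$, the infimum of all $\eps$ such that some algorithm with $q$ queries to $\VSTAT(n)$ estimates the mean of every distribution on $B_X$ within $\eps$ in $\|\cdot\|_X$, with probability at least $2/3$.
\end{problem}

They solved the problem for $\ell_p$ norms, and showed that error $O(\sqrt{d/n})$ is achievable in every norm. With samples, the relevant quantity is the type-$2$ constant $T_2(X)$: the empirical mean has error $O(T_2(X)/\sqrt n)$. Li, Nikolov, Razenshteyn, and Waingarten~\cite{LNRW19} call a norm \emph{tractable} if $\poly(d)$ queries to $\STAT(\tau)$ give error $\tau\cdot\poly(\log d,\log(1/\tau))$, and they prove the following.

\begin{theorem}[\cite{LNRW19}]\label{thm:lnrw}
A symmetric norm is tractable if and only if $T_2(X)\le\poly(\log d)$. The Schatten-$p$ norm is tractable only for $p=2$.
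\end{theorem}

Schatten-$p$ norms with $p>2$ have small type-$2$ constants, so type is not the answer in general. Feldman's statistical dimension~\cite{Fel17a} characterizes the SQ complexity of any problem, but it quantifies over all reference distributions, all priors on alternatives, and all bounded queries. It does not say which property of a norm matters.

The main application of mean estimation in~\cite{FGV17} is stochastic convex optimization. Here $K\subset\R^d$ is a convex body, $f(\cdot,w)\colon K\to[-1,1]$ is convex for each $w$, and the goal is to minimize $F(x)=\Ex_{\bw\sim D}f(x,\bw)$ within $\eps$. In~\cite{FGV17} this is done with tolerance $\Omega(\eps/d)$, in polynomial time, given a membership oracle for $K$. The lower bound there only rules out tolerances much larger than $\eps/\sqrt d$. That paper leaves the following questions.
\begin{enumerate}
\item What determines the estimation complexity of mean estimation in a general norm?
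\item Where between $d/\eps^2$ and $d^2/\eps^2$ does the estimation complexity of stochastic convex optimization lie?
\item Can a single algorithm, given a separation oracle for the body, estimate means with estimation complexity $O(d/\eps^2)$ in every norm?
\end{enumerate}
We answer the first question for $\VSTAT(n)$ in the range $n\ge d$. The answer to the second depends on how $K$ is given, and both ends of the gap occur. The answer to the third is negative if the number of oracle calls is polynomial.

\subsection{Our results}

\paragraph{General norms.} For a distribution $D$, let $\Sigma_D=\Ex_{\bx\sim D}[\bx\bx^\top]$.

\begin{definition}\label{def:Lambda}
For a positive semidefinite matrix $\Sigma$, call $h\in\R^d$ \emph{admissible} if $h^\top\Sigma h\le1$. For $m\ge d$, let $\lambda_m(\Sigma)$ be the infimum of all $\lambda$ for which there are admissible $h_1,\dots,h_m$ with
\begin{equation}\label{eq:polytope}
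\|z\|_X\le\lambda\max_{i\le m}|\ip{h_i}{z}|\qquad\text{for all }z\in\R^d.
\end{equation}
The \emph{polytope constant} $\Lambda_m(X)$ is the supremum of $\lambda_m(\Sigma_D)$ over distributions $D$ on $B_X$.
\end{definition}

The ellipsoid $E_D=\Sigma_D^{1/2}B_2$, where $B_2$ is the Euclidean ball, always lies in $B_X$. The definition asks for a symmetric polytope $P$ with at most $2m$ facets such that
\[
E_D\subset P\subset\lambda B_X .
\]
Our main theorem says that this is all that matters.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $d$-dimensional normed space $X$ and all $n,m\ge d$:
\begin{align*}
\err_X(q,n)&\le C\sqrt{\log(2d)}\cdot\frac{\Lambda_m(X)}{\sqrt n}&&\text{if }q\ge Cmd^2,\\
\err_X(q,n)&\ge\frac1{48}\cdot\frac{\Lambda_m(X)}{\sqrt n}&&\text{if }m\ge C(q+d^2)\,d\log(2d).
\end{align*}
The upper bound is achieved by a deterministic algorithm. The lower bound holds for randomized adaptive algorithms.
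\end{theorem}

In particular, $\poly(d)$ queries give error $\poly(\log d)/\sqrt n$ for all $n\ge d$ if and only if $\Lambda_m(X)\le\poly(\log d)$ for some $m=\poly(d)$. The theorem also gives the whole trade-off between queries and accuracy. At every point of it, a near-optimal strategy is to estimate some linear functionals one by one and intersect the resulting slabs.

The hypothesis $n\ge d$ cannot be weakened by more than a polylogarithmic factor (Proposition~\ref{prop:small-n}). The lower bound applies to $\STAT$ as well. The upper bound does not (Proposition~\ref{prop:stat}), and we do not give a characterization for that oracle.

\paragraph{Unconditional and unitarily invariant norms.} The polytope constant is easy to compute on two classes that contain those of Theorem~\ref{thm:lnrw}. A norm is \emph{unconditional} if it is invariant under sign changes of the coordinates. A norm on $k\times k$ matrices is \emph{unitarily invariant} if it depends only on the singular values. For such a norm, let $\rho(X)$ be the ratio between the largest and smallest value of the norm on the Frobenius unit sphere.

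\begin{theorem}\label{thm:classes}
Let $m\ge d$, and let $c>0$ be a small absolute constant.
\begin{enumerate}
\item[(a)] Every norm has $\Lambda_m(X)\ge c\,T_2(X)/\sqrt{\log(2m)}$.
\item[(b)] If $X$ is unconditional, then $\Lambda_m(X)\le\sqrt2\,T_2(X)$. Moreover, for every $n\ge1$, $O(d\log(2d))$ non-adaptive queries to $\VSTAT(n)$ give error $O(T_2(X)\sqrt{\log(2d)/n})$.
\item[(c)] If $X$ is unitarily invariant, then $c\,\rho(X)/\log(2m)\le\Lambda_m(X)\le\rho(X)$.
\end{enumerate}
\end{theorem}

Thus the two intractability results of~\cite{LNRW19} have a common cause, and for $\VSTAT$ the type-$2$ criterion needs no permutation invariance. Part (c) also gives a classification in the original $\STAT$ model: a unitarily invariant norm is tractable if and only if $\rho(X)\le\poly(\log d)$.

\paragraph{Convex optimization.} When $K$ is known, the answer to the second question is the lower end of the gap.

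\begin{theorem}\label{thm:sco}
Let $K\subset\R^d$ be a convex body, let $f(\cdot,w)\colon K\to[-1,1]$ be convex for each $w$, and let $0<\eps<1/2$. A deterministic algorithm finds $x\in K$ with $F(x)\le\inf_KF+\eps$ using $\poly(d/\eps)$ queries to $\VSTAT(n)$, where
\[
n=O\left(\frac{d\log^2(2d/\eps)}{\eps^2}\right).
\]
\end{theorem}

No Lipschitz condition is assumed. The bound matches, up to logarithms, the lower bound $\widetilde\Omega(d/\eps^2)$ proved in~\cite{FGV17} for linear objectives. The algorithm is not computationally efficient, and the next result shows that this is unavoidable in the oracle model.

\paragraph{Bodies given by an oracle.} Call an algorithm \emph{$T$-bounded} if it makes at most $T$ calls to a separation oracle for $K$ and at most $T$ statistical queries, where each query is a procedure that may itself make $T$ oracle calls on each input. Computation is otherwise free. The algorithm must succeed with probability $2/3$ for every symmetric convex body $K$ with $d^{-1/2}B_2\subset K\subset d^{1/2}B_2$, every separation oracle for $K$, and every distribution $D$ on the polar body $K^\circ$.

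\begin{theorem}\label{thm:oracle}
There are absolute constants $C,c>0$ such that the following holds for large $d$, for $d\le T\le e^{c\sqrt d}$ and for $0<\eps\le1/5$. No $T$-bounded algorithm using $\STAT(\tau)$ with
\[
\tau\ge C\,\frac{\eps\log^{3/2}T}{d}
\]
can maximize $\Ex_{\bw\sim D}\ip{y}{\bw}$ over $y\in K$ within $\eps$, or estimate the mean of $D$ within $\eps$ in the norm with unit ball $K^\circ$. For $\eps=1/5$ the same holds for $\VSTAT(n)$ with $n\le cd^2/\log^3T$.
\end{theorem}

So the tolerance $\eps/d$ of~\cite{FGV17} is optimal up to logarithms among polynomial-time oracle algorithms. Knowing the body is worth a factor of about $d$ in estimation complexity.

\subsection{Techniques}

If $\Sigma_D$ were known, the algorithm for Theorem~\ref{thm:main} would simply estimate each $\ip{h_i}{\bx}$, using the variance-sensitive estimator of Feldman~\cite{Fel17b}. We cannot hope to learn $\Sigma_D$ in spectral norm when $n$ is close to $d$. Instead we look for a reference distribution that agrees with $D$ on the facet normals of its \emph{own} polytope. An entropy argument, in the style of~\cite{HR10,Fel17a}, finds one.

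For the lower bound, the minimax theorem turns the absence of a polytope into a random vector $\bz$ that has large norm, yet is nearly invisible to each fixed functional. We tilt a reference distribution by the linear density $1+\gamma\ip{\bz}{x}$. Such a tilt interacts only with the linear part of a query, so nonlinear queries are of no use. The density must be truncated to stay positive, and the invisibility of $\bz$ makes this harmless once $n\ge d$. The minimax step is a finite form of Pietsch's domination argument~\cite{Pie67}, and $\lambda_m$ is a discrete analogue of the $p$-summing norm with $p\approx\log m$. Comparisons of such norms with Gaussian averages are studied in~\cite{CN97}, and Gordon and Lewis~\cite{GL74} used summing norms to separate Schatten classes from unconditional spaces. A different factorization norm characterizes non-interactive local privacy~\cite{ENU20}.

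For Theorem~\ref{thm:sco}, the gradients at a point of $K$ lie in an asymmetric body, and symmetrizing it is too costly. A cutting-plane method needs only a one-sided estimate, however. We split the reference distribution into groups without outliers, adapting the outlier removal of Dunagan and Vempala~\cite{DV04}. In each group, $O(d^2)$ functions control all nonnegative affine functions up to a \emph{relative} error.

In Theorem~\ref{thm:oracle}, the body looks like a Euclidean ball but has a hidden spike, a classical device in oracle lower bounds~\cite{NY83,BF87}. The data lie close to the hyperplane orthogonal to the spike, and hidden slabs keep the objective bounded. Conditioning on a random hyperplane moves expectations by only about $1/d$. Klartag and Regev~\cite{KR11} proved this on the sphere, and related hidden-direction instances appear in~\cite{DKS17}. We prove a version on the cube by hypercontractivity.

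\section{Preliminaries}

We write $|x|$ for the Euclidean norm, $D[\psi]$ for the expectation of $\psi$ under $D$, and $\mu_D$ for the mean of $D$. The letters $C,c$ denote positive absolute constants. All functions are assumed measurable. The type-$2$ constant $T_2(X)$ is the least $T$ such that $\Ex\|\sum_j\beps_jx_j\|_X^2\le T^2\sum_j\|x_j\|_X^2$ for all finite sequences $(x_j)$, where the $\beps_j$ are independent uniform signs.

\begin{definition}
Given $\psi$ with values in $[-1,1]$, the oracle $\STAT(\tau)$ returns some $v$ with $|v-D[\psi]|\le\tau$. Given $\psi$ with values in $[0,1]$ and $p=D[\psi]$, the oracle $\VSTAT(n)$ returns some $v$ with $|v-p|\le\max\{1/n,\sqrt{p(1-p)/n}\}$. Such answers are called \emph{valid}. An algorithm must succeed with every oracle that gives valid answers.
\end{definition}

We may assume that $\VSTAT$ answers lie in $[0,1]$. An algorithm for $\STAT(\tau)$ can be run with $\VSTAT(4/\tau^2)$. The oracles in our lower bounds never look at the algorithm's coins.

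\begin{lemma}\label{lem:valid}
Let $p=D[\psi]$ and $v\in[0,1]$.
\begin{enumerate}
\item[(a)] If $v$ is valid for $\VSTAT(n)$, then $|\sqrt v-\sqrt p|\le1/\sqrt n$.
\item[(b)] If $|v-p|\le\gamma\sqrt{v(1-v)}+\gamma^2$, then $v$ is valid for $\VSTAT(n)$ whenever $n\le1/(16\gamma^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=|v-p|$. For (a), note that $|\sqrt v-\sqrt p|$ is at most both $\sqrt\Delta$ and $\Delta/\sqrt p$. For (b), we have $v(1-v)\le p(1-p)+\Delta$ and $\gamma\sqrt\Delta\le(\Delta+\gamma^2)/2$. Hence $\Delta\le2\gamma\sqrt{p(1-p)}+3\gamma^2\le\max\{4\gamma\sqrt{p(1-p)},6\gamma^2\}$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $R$ be a distribution, and let $(D^+,D^-)$ be a random pair of distributions on $B_X$ whose means are opposite and have norm at least $\eps$. Suppose that for each query $\psi$, with probability at least $1-\delta$, the answer $R[\psi]$ is valid for both $D^+$ and $D^-$. If $q\delta<1/3$, then no algorithm with $q$ queries achieves error less than $\eps$.
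\end{lemma}
\begin{proof}
Let the oracle answer $R[\psi]$ whenever this is valid, and exactly otherwise. Fix the coins, and consider the $q$ queries made when all answers come from $R$. With probability at least $1-q\delta$ these answers are all valid for both $D^\pm$. The output is then the same in both cases, and is at distance at least $\eps$ from one of the means. So the algorithm fails with average probability at least $(1-q\delta)/2>1/3$.
\end{proof}

The next lemma is a variant of the dyadic estimator of~\cite{Fel17b}.

\begin{lemma}\label{lem:layers}
Let $|\phi|\le B$, let $0<s\le B$, and put $t=\log(2B/s)$. There are $O(t)$ functions $\psi_j$ with values in $[0,1]$, called the \emph{layers} of $\phi$, with the following properties.
\begin{enumerate}
\item[(a)] Querying them to $\VSTAT(n)$ determines $D[\phi]$ within $O\big(\sqrt{t(s^2+D[\phi^2])/n}\big)$.
\item[(b)] If $|\sqrt{D[\psi_j]}-\sqrt{R[\psi_j]}|\le\gamma$ for all $j$, then $|D[\phi]-R[\phi]|=O\big(\gamma\sqrt{t(s^2+R[\phi^2])}+B\gamma^2\big)$.
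\end{enumerate}
\end{lemma}
\begin{proof}
Treating the positive and negative parts separately, assume $\phi\ge0$. Put $c_0=s$ and $\psi_0=\min(\phi,s)/s$. For $1\le j\le\lceil\log_2(B/s)\rceil$, put $c_j=2^{j-1}s$ and $\psi_j=\min((\phi-c_j)_+,c_j)/c_j$. Then $\phi=\sum_jc_j\psi_j$ and $\sum_jc_j\le2B$. For $j\ge1$ the layer $\psi_j$ vanishes unless $\phi>c_j$, so $\sum_jc_j^2\psi_j\le s^2+2\phi^2$. By Cauchy--Schwarz, every distribution $Q$ satisfies
\[
\sum_jc_j\sqrt{Q[\psi_j]}=O\Big(\sqrt{t(s^2+Q[\phi^2])}\Big).
\]
For (a), replace the answer $v_j$ by $(\sqrt{v_j}-1/\sqrt n)_+^2$. By Lemma~\ref{lem:valid}(a), this is within $4\sqrt{D[\psi_j]/n}$ of $D[\psi_j]$. For (b), use $|D[\psi_j]-R[\psi_j]|\le2\gamma\sqrt{R[\psi_j]}+\gamma^2$.
\end{proof}

Both of our main algorithms search for a reference distribution that passes its own tests.

\begin{lemma}\label{lem:reference}
Let $D$ be supported on a known finite set $\Omega$, and let $\gamma\ge1/\sqrt n$. Suppose each distribution $R$ on $\Omega$ is assigned at most $m$ functions $\Omega\to[0,1]$, called its \emph{tests}. With at most $m(1+\gamma^{-2}\log|\Omega|)$ queries to $\VSTAT(n)$, one can deterministically find an $R$ such that $|\sqrt{D[\psi]}-\sqrt{R[\psi]}|\le3\gamma$ for every test $\psi$ of $R$.
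\end{lemma}
\begin{proof}
Maintain a compact convex set of candidates, initially all distributions on $\Omega$. Let $R$ be the candidate of maximum entropy, and query its tests. If every answer $v$ satisfies $|\sqrt v-\sqrt{R[\psi]}|\le2\gamma$, output $R$. Otherwise take a violating pair $(\psi,v)$, keep only the candidates $Q$ with $|\sqrt v-\sqrt{Q[\psi]}|\le\gamma$, and repeat. By Lemma~\ref{lem:valid}(a), $D$ always remains a candidate and the output is correct.

Let $R'$ be the next maximizer. First-order optimality of $R$ gives the first inequality in
\[
H(R)-H(R')\ge\mathrm{KL}(R'\|R)\ge\sum_x\Big(\sqrt{R'(x)}-\sqrt{R(x)}\Big)^2\ge\Big(\sqrt{R'[\psi]}-\sqrt{R[\psi]}\Big)^2>\gamma^2 .
\]
The second is the standard comparison with Hellinger distance. The third is the triangle inequality for the vectors $\sqrt{\psi R'}$ and $\sqrt{\psi R}$. Since $0\le H\le\log|\Omega|$, the bound on the number of rounds follows.
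\end{proof}

Finally, we use two classical results.

\begin{theorem}[\cite{KW60}]\label{thm:kw}
If a compact set $W$ spans $\R^k$, then there is a finitely supported distribution $J$ on $W$ with $x^\top\Sigma_J^{-1}x\le k$ for all $x\in W$.
\end{theorem}

\begin{theorem}[Hypercontractivity, Chapter 9 of \cite{OD14}]\label{thm:hyper}
For $p\ge2$ and $g\colon\{-1,1\}^d\to\R$, we have $\|g\|_p^2\le\sum_S(p-1)^{|S|}\widehat g(S)^2$. A polynomial $g$ of degree $2$ in independent Gaussians satisfies $\|g\|_p\le(p-1)\|g\|_2$.
\end{theorem}

\section{General norms}

Let $\mathcal S$ be the set of matrices $\Sigma_D$ with $D$ supported on $B_X$. It is convex. By Carath\'eodory's theorem, each of its members comes from a finitely supported symmetric distribution. For $\Sigma\in\mathcal S$ and $y$ in the dual unit ball we have $y^\top\Sigma y\le1$, which shows that $\Sigma^{1/2}B_2\subset B_X$. A box along the axes of this ellipsoid gives $\Lambda_m(X)\le\sqrt d$, and a point mass gives $\Lambda_m(X)\ge1$.

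Let $J$ be given by Theorem~\ref{thm:kw} for $B_X$. If $\Sigma'\in\mathcal S$ and $\Sigma=(\Sigma'+\Sigma_J)/2$, then
\begin{equation}\label{eq:mix}
\Sigma\in\mathcal S,\qquad\lambda_m(\Sigma')\le\sqrt2\,\lambda_m(\Sigma),\qquad x^\top\Sigma^{-1}x\le2d\ \text{ for all }x\in B_X .
\end{equation}

\subsection{Mean estimation using a polytope with few facets}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\Omega\subset B_X$ be a $\frac12$-net of $B_X$ of size at most $5^d$. Comparing support functions gives $\frac12B_X\subset\conv(\Omega)$. So each $x\in B_X$ can be rounded to a random point of $\Omega$ with mean $x/2$. A query to the rounded distribution is a query to $D$, obtained by averaging over the rounding. At the cost of a factor $2$ in the error, we may thus assume that $D$ is supported on $\Omega$.

For a distribution $R$ on $\Omega$, put $\Sigma=(\Sigma_R+\Sigma_J)/2$. Choose admissible $h_1,\dots,h_m$ that satisfy~\eqref{eq:polytope} with $\lambda=2\Lambda_m(X)$, and let $\phi_i(x)=\ip{h_i}{x}$. Then $R[\phi_i^2]\le2$, and $\phi_i^2\le2d$ on $B_X$ by~\eqref{eq:mix}. The tests of $R$ are the functions $\phi_i^2/(2d)$. The algorithm has three steps.
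\begin{enumerate}
\item Run Lemma~\ref{lem:reference} with $\gamma=1/\sqrt d$, which is allowed since $n\ge d$. This takes $O(md^2)$ queries. For the resulting $R$ we have $\sqrt{D[\phi_i^2]/(2d)}\le4/\sqrt d$, that is, $D[\phi_i^2]\le32$ for all $i$.
\item Apply Lemma~\ref{lem:layers}(a) to each $\phi_i$, with $B=\sqrt{2d}$ and $s=1$. This gives numbers $a_i$ with $|a_i-\ip{h_i}{\mu_D}|\le\delta$, where $\delta=C\sqrt{\log(2d)/n}$.
\item Output any $\widehat\mu$ with $|a_i-\ip{h_i}{\widehat\mu}|\le\delta$ for all $i$. One exists, since $\mu_D$ qualifies.
\end{enumerate}
By~\eqref{eq:polytope}, $\|\widehat\mu-\mu_D\|_X\le4\delta\Lambda_m(X)$.
\end{proof}

\subsection{Lower bounds for normed spaces with large polytope constants}

Write $\Lambda=\Lambda_m(X)$. By~\eqref{eq:mix}, there is $\Sigma\in\mathcal S$ with $\lambda_m(\Sigma)>\Lambda/2$ and $x^\top\Sigma^{-1}x\le2d$ on $B_X$. Change coordinates so that $\Sigma=I$. The admissible vectors are then the points of $B_2$, and
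\[
B_2\subset B_X\subset\sqrt{2d}\,B_2 .
\]
Put $\delta=2d\log(1+2\sqrt d)/(m-d)$. By the hypothesis on $m$, we may assume $\delta\le1/(64(q+d^2))$.

\begin{lemma}\label{lem:minimax}
There is a random vector $\bz$ with $|\bz|\le\sqrt d$ and $\|\bz\|_X\ge\Lambda/2$ such that $\Pr[|\ip{h}{\bz}|>2]\le\delta$ for every $h\in B_2$.
\end{lemma}
\begin{proof}
Let $Z=\{z:|z|\le\sqrt d,\ \|z\|_X\ge\Lambda/2\}$. Take any $h_1,\dots,h_{m-d}\in B_2$ and add the standard basis vectors. Since $\lambda_m(I)>\Lambda/2$, there is a $z$ with $\|z\|_X>\Lambda/2$ whose inner products with all $m$ vectors lie in $[-1,1]$. Hence
\begin{equation}\label{eq:escape}
\text{some }z\in Z\text{ has }|\ip{h_i}{z}|\le1\text{ for all }i\le m-d .
\end{equation}
Let $Z'\subset Z$ be a Euclidean $1$-net of $Z$ of size at most $(1+2\sqrt d)^d$. Consider the game in which one player picks $z\in Z'$, the other picks $h\in B_2$, and the payoff is $\ind\{|\ip hz|>2\}$. Only finitely many choices of $h$ are distinct as strategies, so the minimax theorem applies.

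If no distribution on $Z'$ has the required property, then some distribution on $B_2$ gives $|\ip hz|>2$ with probability more than $\delta$ for each $z\in Z'$. Draw $h_1,\dots,h_{m-d}$ from it independently. Since $|Z'|e^{-\delta(m-d)}<1$, with positive probability every $z\in Z'$ has $\max_i|\ip{h_i}{z}|>2$. Then every $z\in Z$ has $\max_i|\ip{h_i}{z}|>1$, contradicting~\eqref{eq:escape}.
\end{proof}

\paragraph{Description of the lower bound instance}
Let $R$ be a finitely supported symmetric distribution on $B_X$ with $\Sigma_R=I$. For $|z|\le\sqrt d$, define
\[
e_z(x)=\ip zx\cdot\ind\{|\ip zx|>2\sqrt{2d}\},\qquad D_z(x)=\Big(1+\gamma\big(\ip zx-e_z(x)\big)\Big)R(x),\qquad\gamma=\frac1{12\sqrt n}.
\]
The perturbation is odd in $x$. It is at most $2\gamma\sqrt{2d}<1$ in absolute value, because $n\ge d$. So $D_z$ is a probability distribution on $B_X$, and $D_{-z}$ has the opposite mean.

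\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\bz$ be as in Lemma~\ref{lem:minimax}. For each $x\in B_X$, applying that lemma to $h=x/\sqrt{2d}$ shows that $e_{\bz}(x)\ne0$ with probability at most $\delta$. Also $e_{\bz}(x)^2\le2d^2$. Therefore $\Ex R[e_{\bz}^2]\le2d^2\delta\le1/32$, and $R[e_{\bz}^2]\le1/16$ with probability at least $1/2$. Condition $\bz$ on this event. The conclusion of Lemma~\ref{lem:minimax} then holds with $2\delta$ in place of $\delta$.

The coordinate functions are orthonormal in $L_2(R)$. By Bessel's inequality, every function $g$ satisfies
\begin{equation}\label{eq:bessel}
\|R[g(x)x]\|_X\le|R[g(x)x]|\le\sqrt{R[g^2]} .
\end{equation}
The mean of $D_{\bz}$ is $\gamma(\bz-R[e_{\bz}(x)x])$, so its norm is at least $\gamma(\Lambda/2-1/4)\ge\Lambda/(48\sqrt n)$.

Now let $\psi$ take values in $[0,1]$. Put $v=R[\psi]$ and $\sigma=\sqrt{v(1-v)}$, so that $R[(\psi-v)^2]\le\sigma^2$. Let $h=R[(\psi(x)-v)x]$. By~\eqref{eq:bessel}, $|h|\le\sigma$. We have
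\[
D_{\pm\bz}[\psi]-v=\pm\gamma\big(\ip h{\bz}-R[e_{\bz}\cdot(\psi-v)]\big).
\]
The last expectation is at most $\sigma/4$ in absolute value, and $|\ip h{\bz}|\le2\sigma$ with probability at least $1-2\delta$. In that case $|D_{\pm\bz}[\psi]-v|\le3\gamma\sigma=\sigma/(4\sqrt n)$, so $v$ is valid for both distributions by Lemma~\ref{lem:valid}(b). Since $2q\delta<1/3$, Lemma~\ref{lem:pairs} completes the proof.
\end{proof}

\subsection{The range $n<d$}

When $n<d$, a distribution can hide on a small unknown subset of its possible support. The next example shows that the polytope constant does not detect this. Here and in the next section we write $\sigma_i=\sqrt{\Sigma_{ii}}$ and use the admissible vectors $e_i/\sigma_i$. If $\sigma_i=0$, this means an arbitrarily large multiple of $e_i$.

\begin{proposition}\label{prop:small-n}
Let $d$ be large, let $k$ divide $d$, and put $\ell=\lceil\log^2d\rceil$. There is a norm with $\Lambda_m(X)=O(k/\sqrt d+\ell)$ for some $m=O(d\log d)$, such that $\err_X(q,n)\ge1$ whenever $q\le2^\ell/(4d)$ and $n\le ck/\ell$.
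\end{proposition}

For $\log^8d\le k\le d/\log^4d$ and $n=ck/\ell$, the upper bound of Theorem~\ref{thm:main} would give error $o(1)$.

\begin{proof}
Split the coordinates into $k$ blocks of equal size. Let $N=2^\ell$. Form $h_1,\dots,h_N$ independently, each by choosing a uniformly random signed basis vector in every block and adding them up. Let $D_b^+$ be uniform on the $k$ summands of $h_b$, let $D_b^-$ be its reflection, and let $R$ be uniform on all $2d$ signed basis vectors. With positive probability the following both hold, for some $\gamma=O(\sqrt{\ell/k})$.
\begin{enumerate}
\item[(i)] For each $S\subset[d]$, at most $d$ indices $b$ have $|S\cap\supp h_b|>6k|S|/d+2\ell$.
\item[(ii)] For each $\psi$ with values in $[0,1]$ and $v=R[\psi]$, all but at most $d$ indices $b$ satisfy $|D_b^\pm[\psi]-v|\le\gamma\sqrt{v(1-v)}+\gamma^2$.
\end{enumerate}
Indeed, for fixed $S$ or $\psi$, an index is exceptional with probability at most $N^{-2}$, by Chernoff's or Bernstein's inequality. So there are $d$ exceptions with probability at most $N^{-d}$. Take a union bound over the $2^d$ sets and the $(d^2+1)^{2d}$ functions whose values are multiples of $d^{-2}$. Doubling $\gamma$ extends (ii) to all $\psi$.

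Define $\|z\|_X=\max\{|z|,\max_b|\ip{h_b}{z}|\}$. Each $D_b^\pm$ is supported on $B_X$, and its mean $\pm h_b/k$ has norm at least $1$. The bound on $\err_X$ follows from (ii) and Lemmas~\ref{lem:valid}(b) and~\ref{lem:pairs}.

Let $\Sigma\in\mathcal S$. Then $\sum_i\sigma_i^2\le1$ and every $h_b$ is admissible. Put $t=\lceil\log_2\sqrt d\rceil$ and $S_j=\{i:\sigma_i>2^{-j}\}$ for $1\le j\le t$, so that $|S_j|\le4^j$. Take the vectors $e_i/\sigma_i$, together with the at most $td$ vectors $h_b$ that are exceptional in (i) for some $S_j$. Suppose $z$ has inner products in $[-1,1]$ with all of them. Then $|z|\le1$, and every remaining $h_b$ satisfies
\[
|\ip{h_b}{z}|\le\sum_{i\in\supp h_b}\sigma_i\le k2^{-t}+\sum_{j=1}^t2^{-j}\Big(\frac{6k4^j}d+2\ell\Big)=O\Big(\frac k{\sqrt d}+\ell\Big).\qedhere
\]
\end{proof}

\section{Unconditional and unitarily invariant norms}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
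(a) Let $x_j$ be nonzero vectors with $\sum_j\|x_j\|_X^2=1$. The distribution with mass $\|x_j\|_X^2$ at $x_j/\|x_j\|_X$ has second moment $\Sigma=\sum_jx_jx_j^\top$. Let $\bz=\sum_j\beps_jx_j$. For admissible $h$, the variable $\ip h{\bz}$ is $1$-subgaussian. So~\eqref{eq:polytope} gives $\Ex\|\bz\|_X^2\le C\lambda^2\log(2m)$, which proves (a).

(b) Write $\Sigma\in\mathcal S$ as $\sum_jx_jx_j^\top$ with $\sum_j\|x_j\|_X^2\le1$, and define $\bz$ as above. Khintchine's inequality gives $\sigma_i\le\sqrt2\Ex|\bz_i|$. An unconditional norm is monotone in the absolute values of the coordinates, so Jensen's inequality gives
\[
\|(\sigma_1,\dots,\sigma_d)\|_X\le\sqrt2\Ex\|\bz\|_X\le\sqrt2\,T_2(X).
\]
The vectors $e_i/\sigma_i$ now show that $\Lambda_m(X)\le\sqrt2\,T_2(X)$.

For the algorithm, rescale the coordinates so that $\|e_i\|_X=1$. Then $|x_i|\le1$ on $B_X$. Apply Lemma~\ref{lem:layers}(a) to each coordinate, with $B=1$ and $s=1/d$. The error in coordinate $i$ is $O((\sigma_i+1/d)\sqrt{\log(2d)/n})$, where $\sigma_i$ refers to $\Sigma_D$. The last display bounds the norm of the error vector as claimed.

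(c) Here $d=k^2$ and $|\cdot|$ is the Frobenius norm. Let $a$ and $b$ be the optimal constants in $a|z|\le\|z\|_X\le b|z|$, so that $\rho(X)=b/a$. Every $\Sigma\in\mathcal S$ has $\sum_i\sigma_i^2\le a^{-2}$, and the vectors $e_i/\sigma_i$ give $\Lambda_m(X)\le b/a$.

For the lower bound, take $A$ with $\|A\|_X=1$ and $|A|=1/a$, and $B$ with $|B|=1$ and $\|B\|_X=b$. Multiplying $A$ on both sides by independent uniformly random orthogonal matrices gives a distribution on $B_X$ with $\Sigma=(ak)^{-2}I$. Admissible vectors therefore have $|h|\le ak$.

Let $\bz=\bG_1B\bG_2$, where $\bG_1,\bG_2$ are independent standard Gaussian matrices. Then $\ip h{\bz}$ is a Gaussian polynomial of degree $2$ with $L_2$ norm $|h|$. Theorem~\ref{thm:hyper}, with $p$ of order $\log(2m)$, and~\eqref{eq:polytope} give
\[
\Ex\|\bz\|_X\le C\lambda\,ak\log(2m).
\]
On the other hand, polar decomposition shows that $\|\bz\|_X=\|P_1BP_2\|_X$, where $P_1=(\bG_1^\top\bG_1)^{1/2}$ and $P_2=(\bG_2\bG_2^\top)^{1/2}$. By rotation invariance, $\Ex P_1=\Ex P_2=\kappa I$ for a scalar $\kappa$. Since $\Ex\tr P_1^2=k^2$ and $\Ex\tr P_1^4\le3k^3$, H\"older's inequality gives $\kappa^2\ge k/3$. By Jensen's inequality, $\Ex\|\bz\|_X\ge kb/3$. Hence $\lambda\ge c\,b/(a\log(2m))$.
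\end{proof}

\begin{corollary}
A unitarily invariant norm is tractable if and only if $\rho(X)\le\poly(\log d)$.
\end{corollary}
\begin{proof}
The Euclidean algorithm of~\cite{FGV17} makes $O(d)$ queries to $\STAT(\tau)$ and has error $O(\tau)$ in $\ell_2$. It therefore has error $O(\rho(X)\tau)$ in $X$. Conversely, take $\tau=2/\sqrt d$ and $n=d$. By Theorems~\ref{thm:main} and~\ref{thm:classes}(c), $\poly(d)$ queries leave error $\Omega(\rho(X)\tau/\log d)$.
\end{proof}

For unconditional norms, the two oracles behave differently. Let $X=\ell_2^k(\ell_\infty^k)$, whose norm is the $\ell_2$ norm of the $\ell_\infty$ norms of $k$ blocks of length $k$. Here $d=k^2$ and $T_2(X)=T_2(\ell_\infty^k)=O(\sqrt{\log d})$, so $\VSTAT(n)$ gives error $O(\log d/\sqrt n)$.

\begin{proposition}\label{prop:stat}
For $q\ge2$, no algorithm with $q$ queries to $\STAT(C\log q/k)$ has error less than $1/\sqrt k$ in $\ell_2^k(\ell_\infty^k)$. In particular, this norm is not tractable.
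\end{proposition}
\begin{proof}
Let $R$ choose a uniform block, fill it with uniform signs, and set the other blocks to zero. Choose independent uniform indices $i_j\in[k]$ and signs $s_j$ for $j\in[k]$. Let $D^\pm$ be like $R$, except that when block $j$ is chosen, its entry $i_j$ equals $\pm s_j$. The means are opposite and have norm $1/\sqrt k$.

If $\psi_j$ is the restriction of a query $\psi$ to block $j$, then $D^\pm[\psi]-R[\psi]=\pm\frac1k\sum_js_j\widehat{\psi_j}(\{i_j\})$. The summands are independent, centered and bounded by $1$. Each has variance at most $1/k$, by Parseval's identity. By Bernstein's inequality, their sum exceeds $C\log q$ in absolute value with probability at most $1/(4q)$. Apply Lemma~\ref{lem:pairs}.
\end{proof}

\section{Stochastic convex optimization}

\subsection{One-sided mean estimation}

The following lemma is a form of mean estimation for bodies that need not be symmetric. The estimate may overshoot a nonnegative affine function, but it cannot fall much below its truncated mean.

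\begin{lemma}\label{lem:one-sided}
Let $W\subset\R^d$ be a convex body, let $0<\eps<1/2$, and put $L=\log(2d/\eps)$ and $n=CdL^2/\eps^2$. For any distribution $D$ on $W$, a deterministic algorithm with $\poly(d/\eps)$ queries to $\VSTAT(n)$ finds $\widehat\mu$ such that
\[
a(\widehat\mu)\ge D[\min(a,1)]-O(\eps)
\]
for every affine function $a$ that is nonnegative on $W$.
\end{lemma}

We first set up some notation. Put $k=d+1$ and $u(x)=(1,x)\in\R^k$. Apply Theorem~\ref{thm:kw} to $u(W)$. We get a distribution $J$ on $W$ such that $M_J=J[uu^\top]$ satisfies $u^\top M_J^{-1}u\le k$ on $W$. Let $a=\ip\alpha u$ be nonnegative on $W$, with maximum $\bar a$. Cauchy--Schwarz gives $\bar a^2\le kJ[a^2]\le k\bar a\,a(\mu_J)$, and so
\begin{equation}\label{eq:max}
\bar a\le k\,a(\mu_J).
\end{equation}
Let $\eta=c(\eps/k)^4$. Let $\Omega\subset W$ be an $\eta$-net of $W$ in the norm with unit ball $W-W$, with $\log|\Omega|=O(dL)$. Rounding a point to $\Omega$ changes $a$ by at most $\eta\bar a$. For a distribution $R$ on $\Omega$ and a set $G\subset\Omega$, define
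\[
M_G=R[uu^\top\ind_G]+\eta M_J .
\]

\begin{lemma}\label{lem:outliers}
For every $A\subset\Omega$ and $b>0$, there is $G\subset A$ such that $R(A\setminus G)\le k\log(2/\eta)/b$ and $u(x)^\top M_G^{-1}u(x)\le b$ for all $x\in G$.
\end{lemma}
\begin{proof}
We may assume $A\subset\supp R$. Choose $G\subset A$ to minimize $\log\det M_G+bR(A\setminus G)$. Removing a point $x$ from $G$ increases the second term by $bR(x)$. It changes the first by
\[
\log\big(1-R(x)\,u(x)^\top M_G^{-1}u(x)\big)\le-R(x)\,u(x)^\top M_G^{-1}u(x).
\]
Minimality gives $u(x)^\top M_G^{-1}u(x)\le b$.

Comparing $G$ with $A$ gives $bR(A\setminus G)\le\log(\det M_A/\det M_G)$. We have $\det M_G\ge\eta^k\det M_J$. Also $\tr(M_J^{-1}M_A)\le2k$, so $\det M_A\le2^k\det M_J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one-sided}]
Replace $D$ by its rounding to $\Omega$. We account for the resulting error $\eta\bar a$ at the end.

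\emph{The tests.} Fix a distribution $R$ on $\Omega$. Put $I=\lceil\log_2(1/\eps)\rceil$ and $\Omega_0=\Omega$. For $0\le i<I$, apply Lemma~\ref{lem:outliers} to $\Omega_i$ with $b_i=2^{i+1}k\log(2/\eta)$. Call the resulting set $G_i$, and put $\Omega_{i+1}=\Omega_i\setminus G_i$. Then $R(\Omega_i)\le2^{-i}$ for all $i\le I$.

By Carath\'eodory's theorem for cones, there are a set $S_i\subset G_i$ of size at most $k^2$ and weights $\omega_y\ge0$ with
\begin{equation}\label{eq:cara}
R[uu^\top\ind_{G_i}]=\sum_{y\in S_i}\omega_y\,u(y)u(y)^\top .
\end{equation}
For $y\in S_i$, define $\phi_y(x)=u(y)^\top M_{G_i}^{-1}u(x)\cdot\ind_{G_i}(x)$. Then $|\phi_y|\le b_i$ by Cauchy--Schwarz, and $R[\phi_y^2]\le u(y)^\top M_{G_i}^{-1}u(y)\le b_i$. The tests of $R$ are the indicators of the sets $\Omega_i$, and the layers of all the $\phi_y$ with $B=b_i$ and $s=\sqrt{b_i}$.

Run Lemma~\ref{lem:reference} with $\gamma=1/\sqrt n$. This takes $\poly(d/\eps)$ queries. By Lemma~\ref{lem:layers}(b), the resulting $R$ satisfies
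\begin{equation}\label{eq:tests}
D(\Omega_i)\le4\cdot2^{-i},\qquad|D[\phi_y]-R[\phi_y]|\le\delta_i:=C\Big(\sqrt{\frac{b_iL}n}+\frac{b_i}n\Big)\quad\text{for }y\in S_i .
\end{equation}
The algorithm outputs $\widehat\mu=(1-\eps)\mu_R+\eps\mu_J$.

\emph{One group.} Fix $a=\ip\alpha u$, nonnegative on $W$, and fix $i<I$. Write $G=G_i$, $M=M_G$ and $\Delta=D[u\ind_G]-R[u\ind_G]$. Expanding $\ip\alpha\Delta=\alpha^\top MM^{-1}\Delta$ with~\eqref{eq:cara} gives
\[
D[a\ind_G]-R[a\ind_G]=\sum_{y\in S_i}\omega_y\,a(y)\big(D[\phi_y]-R[\phi_y]\big)+\eta\,\alpha^\top M_JM^{-1}\Delta .
\]
The first column of~\eqref{eq:cara} shows that $\sum_y\omega_ya(y)=R[a\ind_G]$. Since $a\ge0$, the sum above is at most $\delta_iR[a\ind_G]$. For the last term, use Cauchy--Schwarz for the form $\eta M_J\preceq M$. This bounds it by
\[
\sqrt{\eta J[a^2]}\cdot\sqrt{\Delta^\top M^{-1}\Delta}\le2\bar a\sqrt{\eta b_i},
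\]
because $u^\top M^{-1}u\le b_i$ on $G$. Hence $D[a\ind_G]\le(1+\delta_i)R[a\ind_G]+2\bar a\sqrt{\eta b_i}$. We deduce that
\begin{equation}\label{eq:group}
D[\min(a,1)\ind_G]\le R[a\ind_G]+\delta_iD(G)+2\bar a\sqrt{\eta b_i}.
\end{equation}
Indeed, if $R[a\ind_G]\le D(G)$ this follows from the previous inequality, and otherwise the left side is at most $D(G)\le R[a\ind_G]$.

\emph{All groups.} Sum~\eqref{eq:group} over $i$, and add the mass of $\Omega_I$ and the rounding error. By~\eqref{eq:tests}, the original distribution satisfies
\[
D[\min(a,1)]\le a(\mu_R)+4\eps+4\sum_{i<I}2^{-i}\delta_i+\bar a\Big(\eta+2\sum_{i<I}\sqrt{\eta b_i}\Big).
\]
Since $b_i=O(2^ikL)$, the first sum is $O(L\sqrt{k/n}+kL^2/n)=O(\eps)$. The factor multiplying $\bar a$ is $O(\sqrt{\eta k\log(2/\eta)/\eps})$, which is at most $\eps/k$ by the choice of $\eta$. Now~\eqref{eq:max} gives
\[
D[\min(a,1)]\le a(\mu_R)+\eps\,a(\mu_J)+O(\eps).
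\]
If $a(\mu_R)\le2$, the right side is at most $a(\widehat\mu)+O(\eps)$. Otherwise $a(\widehat\mu)\ge1$, and the claim is trivial.
\end{proof}

\subsection{Optimization using one-sided estimates}

\begin{proof}[Proof of Theorem~\ref{thm:sco}]
It is enough to achieve error $O(\eps)$. Let $x$ be an interior point of $K$, and let $g(w)$ be a subgradient of $f(\cdot,w)$ at $x$. Then $g(w)$ lies in the convex body
\[
W=\{g:\ip g{y-x}\le2\text{ for all }y\in K\}.
\]
Apply Lemma~\ref{lem:one-sided} to the distribution of $g(\bw)$, and call the output $\widehat g$. For $y\in K$, the affine function $a(g)=(2-\ip g{y-x})/4$ is nonnegative on $W$. The number $(2-f(y,w)+f(x,w))/4$ is at most $1$, and by convexity it is at most $a(g(w))$. So the lemma gives $a(\widehat g)\ge(2-F(y)+F(x))/4-O(\eps)$, that is,
\begin{equation}\label{eq:cut}
F(y)\ge F(x)+\ip{\widehat g}{y-x}-O(\eps)\qquad\text{for all }y\in K .
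\end{equation}

The rest is the center-of-gravity method, as in~\cite{FGV17}. Start with $K_0=K$. Let $x_t$ be the centroid of $K_t$, compute $\widehat g_t$ at $x_t$, and put $K_{t+1}=\{y\in K_t:\ip{\widehat g_t}{y-x_t}\le0\}$. If $\widehat g_t=0$, output $x_t$, which is $O(\eps)$-optimal by~\eqref{eq:cut}. Otherwise the volume shrinks by a factor $1-1/e$ or better~\cite{Gru60}.

Take $y^*$ with $F(y^*)\le\inf F+\eps$. The set $(1-\eps)y^*+\eps K$ has volume $\eps^d\,\mathrm{vol}(K)$, and $F\le\inf F+3\eps$ on it. Within $O(d\log(1/\eps))$ steps, some point $y$ of this set is removed, say at step $t$. Then~\eqref{eq:cut} gives $F(x_t)\le\inf F+O(\eps)$. Finally, estimate each $F(x_t)$ with one query, and output the point with the smallest estimate.
\end{proof}

\section{Lower bounds for bodies given by an oracle}

In this section we prove Theorem~\ref{thm:oracle}. Put $\ell=\log T$ and $L=C_1\sqrt\ell$, where $C_1$ is a large constant. Let $r$ be an integer with $L^2\le r\le L^2+2$ and $r\equiv d\pmod2$. Since $T\le e^{c\sqrt d}$, we may assume that $r/\sqrt d$ is smaller than any fixed constant. Put $N=\lceil2d^4\ell\rceil\le T^6$.

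\paragraph{Description of the lower bound instance}
Define a distribution $U$ on $\{-1,1\}^d$ as follows. Split the coordinates uniformly at random into $2r$ \emph{fixed} coordinates, $r$ \emph{free} coordinates, and $(d-3r)/2$ pairs. Fixed coordinates equal $1$. Free coordinates are independent uniform signs. Each pair is independently $(1,-1)$ or $(-1,1)$ with equal probability. The sum of the coordinates always lies in $[r,3r]$.

Draw $\bth$ uniformly from $\{-1,1\}^d$, and independently draw $\bu_1,\dots,\bu_N$ from $U$. Let $\bx_i=\bth\circ\bu_i$ be the coordinatewise product, and let $y^*=L\bth/(3r)$. Define
\[
K=\conv(B_2\cup\{\pm y^*\})\cap\{y:|\ip{\bx_i}y|\le L\text{ for all }i\},\qquad D=(1-5\eps)\delta_0+\frac{5\eps}N\sum_{i=1}^N\delta_{\bx_i/L}.
\]
Then $d^{-1/2}B_2\subset K\subset d^{1/2}B_2$, and $D$ is supported on $K^\circ$. Since $\ip{\bx_i}{y^*}\in[L/3,L]$ for all $i$,
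\begin{equation}\label{eq:opt}
y^*\in K\qquad\text{and}\qquad\ip{y^*}{\mu_D}\ge5\eps/3 .
\end{equation}

We show separately that statistical queries and oracle calls reveal nothing about $\bth$.

\begin{lemma}\label{lem:slice}
There is $\gamma=O(\ell^{3/2}/d)$ such that the following holds. Let $\psi\colon\{-1,1\}^d\to[0,1]$ have mean $v$ under the uniform distribution. With probability at least $1-4T^{-3}$,
\[
\Big|\frac1N\sum_i\psi(\bx_i)-v\Big|\le\gamma\sqrt{v(1-v)}+\gamma^2 .
\]
\end{lemma}
\begin{proof}
Let $\sigma=\sqrt{v(1-v)}$, so that $\sum_{S\ne\emptyset}\widehat\psi(S)^2\le\sigma^2$. Define
\[
g(\theta)=\Ex_{\bu\sim U}\psi(\theta\circ\bu)-v=\sum_{S\ne\emptyset}\kappa_{|S|}\widehat\psi(S)\chi_S(\theta),\qquad\text{where }\kappa_{|S|}=\Ex_{\bu\sim U}\chi_S(\bu).
\]
Given $\bth$, Hoeffding's inequality puts the average of the $\psi(\bx_i)$ within $d^{-2}$ of $v+g(\bth)$, except with probability $2T^{-4}$. It remains to bound $g(\bth)$.

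We have $\kappa_1=2r/d$. Given the splitting of the coordinates, $\chi_S(\bu)$ has mean zero unless $S$ is a union of fixed coordinates and pairs. So $|\kappa_j|$ is at most the probability that a uniform $j$-subset is such a union. Such a subset avoids the free coordinates, and hence
\begin{equation}\label{eq:kappa1}
|\kappa_j|\le(1-j/d)^r .
\end{equation}
The number of such subsets is at most $t^{-j}(1+t)^{2r}(1+t^2)^{d/2}$ for every $t>0$. Take $t=\sqrt{j/d}$. Since $2r\le\sqrt d$, this is at most $(d/j)^{j/2}e^{3j/2}$. Dividing by $\binom dj\ge(d/j)^j$ gives
\begin{equation}\label{eq:kappa2}
|\kappa_j|\le(e^3j/d)^{j/2}.
\end{equation}

Write $g=g_{\le r}+g_{>r}$ according to degree, and let $p=\lceil3\ell\rceil$. We have $e^4pr\le d$, so the function $j\mapsto(e^3pj/d)^{j/2}$ decreases on $[2,r]$. By~\eqref{eq:kappa2} and Theorem~\ref{thm:hyper},
\[
\|g_{\le r}\|_p\le\sigma\max_{1\le j\le r}p^{j/2}|\kappa_j|\le\sigma\max\Big\{\frac{2r\sqrt p}d,\frac{2e^3p}d\Big\}=O\Big(\frac{\sigma\ell^{3/2}}d\Big).
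\]
By Markov's inequality, $|g_{\le r}(\bth)|\le e\|g_{\le r}\|_p$ except with probability $e^{-p}\le T^{-3}$.

For $j>r$, use~\eqref{eq:kappa2} when $j\le d/e^4$ and~\eqref{eq:kappa1} otherwise. In both cases $|\kappa_j|\le\exp(-r/e^4)\le T^{-3}$. So $\|g_{>r}\|_2\le\sigma T^{-3}$, and $|g_{>r}(\bth)|\le\sigma/d$ except with probability $T^{-4}$.
\end{proof}

We now fix a separation oracle for $K$. On input $y$ it acts as follows.
\begin{itemize}
\item If $|y|\le1$, it returns a violated constraint $\pm\ip{\bx_i}{\cdot}\le L$ if there is one, and otherwise reports that $y\in K$.
\item If $|y|>1$ and $|\ip{\bth}y|\le L|y|$, it returns the constraint $\ip{y/|y|}{\cdot}\le1$. This constraint holds on $K$, because $L^2\le3r$.
\item In all other cases it gives any correct answer.
\end{itemize}
For a vector $x$, let $\mathcal O_x$ be the analogous oracle for $B_2\cap\{y:|\ip xy|\le L\}$. It returns the tangent constraint whenever $|y|>1$. Put $\bx_0=0$, so that $\mathcal O_{\bx_0}$ is the oracle for $B_2$. For $0\le i\le N$, call $y$ \emph{$i$-good} if $|\ip{\bth}y|\le L|y|$ and $|\ip{\bx_j}y|\le L|y|$ for all $j\ne i$. On an $i$-good point, the oracle for $K$ agrees with $\mathcal O_{\bx_i}$.

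\begin{lemma}\label{lem:good}
If $y$ is a function of $\bx_i$ alone, then $y$ fails to be $i$-good with probability $O(N\sqrt d\,e^{-L^2/2})$.
\end{lemma}
\begin{proof}
The distribution $U$ is invariant under permutations. It is supported on Hamming levels with coordinate sum between $0$ and $\sqrt d$, each of which contains $\Omega(2^d/\sqrt d)$ points. So $U$ is at most $O(\sqrt d)$ times the uniform distribution. By Hoeffding's inequality, for every fixed sign vector $s$ and fixed $y$,
\[
\Pr_{\bu\sim U}\big[|\ip{s\circ\bu}y|>L|y|\big]=O(\sqrt d\,e^{-L^2/2}).
\]
For $i\ge1$ we have $\bth=\bx_i\circ\bu_i$, and $\bu_i$ is independent of $\bx_i$ because $\bth$ is uniform. For $i=0$, the vector $\bth$ is uniform and $y$ is fixed. In both cases, for $j\notin\{0,i\}$ we have $\bx_j=\bth\circ\bu_j$, with $\bu_j$ independent of $(\bth,\bx_i)$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
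For a query procedure $\psi$, let $\psi'(x)$ be its value on input $x/L$ when its oracle calls are answered by $\mathcal O_x$. Define the \emph{ideal answer} to $\psi$ as
\[
(1-5\eps)\psi'(0)+5\eps\Ex_{\bx\sim\{-1,1\}^d}\psi'(\bx).
\]
The SQ oracle returns the ideal answer when it is valid, and the exact value otherwise.

Fix the coins of the algorithm. In the \emph{ideal run}, the algorithm's own oracle calls are answered by $\mathcal O_0$, and its queries receive ideal answers. This run does not depend on the instance. With probability $1-o(1)$ over the instance, all of the following hold.
\begin{enumerate}
\item Every oracle call made by the algorithm in the ideal run is $0$-good, and so is its output $\widehat y$.
\item For every query $\psi$ of the ideal run and every $0\le i\le N$, all calls made in computing $\psi'(\bx_i)$ are $i$-good.
\item For every such query, $\psi'$ satisfies the conclusion of Lemma~\ref{lem:slice}, after rescaling to $[0,1]$ in the case of $\STAT$.
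\item $|\frac1N\sum_{i=1}^N\bx_i|\le1$.
\end{enumerate}
The first two items involve $O(T^2N)$ points, so they follow from Lemma~\ref{lem:good} when $C_1$ is large. The third is a union bound over $T$ queries. For the fourth, given $\bth$, the average has expectation $(2r/d)\bth$, of length at most $2/3$, and mean square deviation at most $d/N$.

By item 2, the true expectation of each query is $(1-5\eps)\psi'(0)+\frac{5\eps}N\sum_{i=1}^N\psi'(\bx_i)$. By item 3, this is within $O(\eps\gamma)$ of the ideal answer, which is therefore valid for $\STAT(\tau)$. When $\eps=1/5$, Lemma~\ref{lem:valid}(b) shows that the ideal answer is valid for $\VSTAT(n)$ with $n\le1/(16\gamma^2)$. By induction on the steps, and using item 1, the real run coincides with the ideal run.

Suppose the task is optimization. If $\widehat y\in K$, then $|\widehat y|\le1$, because $\widehat y$ is $0$-good. By item 4, $\ip{\widehat y}{\mu_D}\le5\eps/L\le\eps/2$. By~\eqref{eq:opt}, $\widehat y$ is not $\eps$-optimal. So the algorithm fails with probability $1-o(1)$.

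Suppose the task is mean estimation. By~\eqref{eq:opt}, $\mu_D$ has norm greater than $\eps$. Replacing $\bth$ by $-\bth$ preserves $K$ and the law of the instance, and negates $\mu_D$. The output of the ideal run cannot be within $\eps$ of both $\pm\mu_D$. So the algorithm fails with probability at least $1/2-o(1)>1/3$.
\end{proof}

\end{document}
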